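\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gh}{\widehat{\Gamma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title{On the deformation classification of singular cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the singular complex cubic threefolds $X$ with isolated singularities form exactly 248 equisingular families, and that these families are the homeomorphism types of the pairs $(\bbP^4,X)$. This refines Viktorova's list of 204 combinations of singularities. For simple singularities, the families and their adjacencies are described by vanishing cycles modulo 2, or equivalently by the induced subgraphs of one graph with 16 vertices. No smaller graph suffices.
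\end{abstract}

\maketitle

\section*{Introduction}

This paper classifies complex cubic threefolds $X\subset\bbP^4$ with isolated singularities up to equisingular deformation and up to ambient homeomorphism. Viktorova \cite{Vik} found the 204 combinations of singularities that occur, extending the work of Schl\"afli and of Bruce and Wall \cite{BW} on cubic surfaces. Her theorem says which equisingular loci in the space of cubics are nonempty. We determine the connected components of these loci, which we call \emph{families}.

\medskip

It is known that a combination can occur in more than one way. Finkelnberg and Werner \cite{FW} divide nodal cubics into 15 types. Marquand and Viktorova compute the defect of a singular cubic \cite{MV1}, and give general equations for six combinations, among them $D_4+2A_1$, for which two equations are needed \cite{MV2}. Further combinations are analysed in \cite{CMTZ}. The work closest to ours is that of Looijenga \cite{Loo}. He studies level two structures on stable cubic threefolds, determines the components of the loci with only $A_3$ points, and matches them with orbits in the quadratic space over $\bbF_2$ that we use below.

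\medskip

Our method is to count the families twice. Projection from a singular point, as in \cite{BW} and \cite{Vik}, gives irreducible parameter spaces and hence an upper bound. The linear relations between vanishing cycles modulo 2 give a lower bound. The two bounds agree.

\begin{maintheorem}\label{T1}
The singular complex cubic threefolds with isolated singularities form exactly 248 families, and every family is irreducible. More precisely:
\begin{enumerate}
\item Each of $2A_3+2A_1$ and $A_3+4A_1$ carries four families. Each of $D_6+2A_1$, $D_4+4A_1$, $3A_3$ and $6A_1$ carries three. The other 30 combinations in Table \ref{Ta:list} carry two each, and the remaining 168 combinations carry one each.
\item Two such cubics $X$ and $X'$ lie in the same family if and only if the pairs $(\bbP^4,X)$ and $(\bbP^4,X')$ are homeomorphic.
\end{enumerate}
\end{maintheorem}

Of these families, 227 have only simple singularities, and they admit a uniform description. Let $V$ be $\bbF_2^{10}$ with a nonsingular quadratic form $q$ of Arf invariant 1. A \emph{root} of $V$ is a vector with $q=1$. Joining two roots when they are not orthogonal turns any set of roots into a graph. We call the set a \emph{Dynkin system} if this graph is a disjoint union of $ADE$ diagrams. A Dynkin system is \emph{admissible} if it contains neither of the following \emph{forbidden sets}:
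\begin{itemize}
\item seven pairwise orthogonal roots lying in a four-dimensional subspace;
\item eight pairwise orthogonal roots that split into four pairs with equal sums.
\end{itemize}

\begin{maintheorem}\label{T2}
Vanishing cycles modulo 2 define a bijection between the families of singular cubic threefolds with $ADE$ singularities and the $O(V)$-orbits of nonempty admissible Dynkin systems. One such family $F$ meets the closure of another such family $F'$ if and only if the system of $F'$ is conjugate to a subset of the system of $F$. In that case $F$ lies in the closure of $F'$.
\end{maintheorem}

By \cite[Theorem II]{Vik}, the $ADE$ combinations other than $5A_2$ and $10A_1$ are the induced $ADE$ subgraphs of a subdivided $K_{3,3}$. In the last remark of \cite[Section 5]{Vik}, the two exceptions are absorbed into a graph on 16 vertices with auxiliary dashed edges, and it is predicted that no ordinary graph on at most 16 vertices can do the same. There is in fact such a graph: one makes her dashed edges ordinary and joins her two extra vertices. Explicitly, let $\Gh$ have vertices $\alpha_0,\ldots,\alpha_4$, $\beta_0,\ldots,\beta_4$, $\gamma_1,\ldots,\gamma_4$, $\omega$, $\eta$ and edges
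\[
\beta_i\sim\alpha_i,\omega\quad(0\le i\le4),\qquad
\gamma_i\sim\beta_0,\beta_i,\beta_{i+1}\quad(1\le i\le 4),\qquad
\eta\sim\alpha_0,\alpha_1,\alpha_3,\beta_0,\omega,
\]
where the index 5 is read as 1. Call a set of vertices \emph{even} if every vertex of $\Gh$ has an even number of neighbours in it.

\begin{maintheorem}\label{T3}
\hfill
\begin{enumerate}
\item The $ADE$ combinations on cubic threefolds are exactly the induced $ADE$ subgraphs of $\Gh$. No graph with fewer than 16 vertices has this property.
\item The $ADE$ families correspond bijectively to the nonempty induced $ADE$ subgraphs of $\Gh$, taken up to graph isomorphisms that match their even subsets. Adjacency of families corresponds to inclusion of subgraphs.
\end{enumerate}
\end{maintheorem}

We do not determine the adjacencies that involve the 21 families with a non-simple singularity, and we do not treat non-isolated singularities.

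\medskip

\noindent\textbf{Outline of the paper.}
Section \ref{S:prelim} collects the results we quote and attaches a Dynkin system to an $ADE$ cubic. Sections \ref{S:cr3}, \ref{S:cr2} and \ref{S:an} bound the number of families from above, in order of decreasing corank. Section \ref{S:comb} gives the matching lower bounds and proves Theorems \ref{T2} and \ref{T3} and the count in Theorem \ref{T1}. Section \ref{S:top} proves the topological statement. The appendix lists the combinations with more than one family.

\medskip

\noindent\textbf{Conventions.}
The ground field is $\bbC$. Singularity types are Arnold's classes \cite{AGV}, so the moduli of a non-simple singularity may vary in a family. Stably equivalent singularities have the same name, and an $ADE$ combination is identified with its diagram. Homology is taken with coefficients in $\bbF_2$.

\section{Preliminaries}\label{S:prelim}

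\subsection{Notation}
Let $X$ be a cubic threefold with a singular point $p=[1:0:0:0:0]$. Its equation is
\[
x_0f_2(x_1,\ldots,x_4)+f_3(x_1,\ldots,x_4)=0 .
\]
Up to a change of coordinates, $(X,p)$ is determined by $f_2$ and the class of $f_3$ modulo $f_2$. The corank of $p$ is the corank of $f_2$. We write $Q,S\subset\bbP^3$ for the zero sets of $f_2,f_3$, and $C=Q\cap S$.

Order the simple types by $A_1<A_2<\cdots<D_4<D_5<\cdots<E_6<E_7<E_8$. A \emph{marked cubic of type $T$} is a cubic with only simple singularities, the greatest of which has type $T$, together with a point $p$ of that type. A \emph{marked family} is a connected component of the space of marked cubics with a fixed combination.

Since $PGL_5$ is connected, we can bound the number of marked families by covering the normal forms with irreducible sets on which the combination is constant. In doing so we use that having only isolated singularities is an open condition.

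\subsection{The projection method}

\begin{theorem}[{Wall; see \cite[Section 1.2]{Vik}}]\label{Wall}
Suppose that $X$ is irreducible and not a cone. Every singular point of $X$ other than $p$ lies on the line joining $p$ to some $z\in C$.
\begin{enumerate}
\item If $Q$ is smooth at $z$, this line contains a singular point other than $p$ if and only if $C$ is singular at $z$. That point is then unique and has the type of $(C,z)$.
\item If $Q$ is singular and $S$ is smooth at $z$, then $p$ is the only singular point on the line. The blow-up of $X$ at $p$ has a singularity of the type of $(C,z)$ at the point $z$ of its exceptional divisor $Q$.
\item If $Q$ and $S$ are both singular at $z$, then $X$ is singular along the line.
\end{enumerate}
\end{theorem}

From now on all singularities are isolated.

\begin{theorem}[{\cite[Theorem I]{Vik}}]\label{Vik}
Exactly 204 nonempty combinations occur on cubic threefolds. Of these, 21 contain a non-simple singularity. The other 183 are the nonempty induced subgraphs of the twelve diagrams in Table \ref{Ta:max}.
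\end{theorem}

We also take from \cite{Vik} the rules that give the type of a point of corank at least 2. They are stated in Sections \ref{S:cr3} and \ref{S:cr2}.

\subsection{Deformations and vanishing cycles}
A \emph{relation} of a Dynkin system is a subset with sum zero. An \emph{isomorphism} of Dynkin systems is a graph isomorphism that matches their relations. It induces an isometry of their spans, so by Witt's theorem the isomorphism classes are the $O(V)$-orbits. A \emph{marked system} is a Dynkin system with a chosen component of greatest type.

Let $X$ have only simple singularities and let $X_t$ be a nearby smooth cubic. By \cite{Bea}, the intersection form on $H_3(X_t)$ has a monodromy invariant quadratic refinement that equals 1 on vanishing cycles. Its Arf invariant is 1, because the vanishing cycles of a cubic with $5A_2$ split $H_3(X_t)$ into five anisotropic planes. We may therefore identify $H_3(X_t)$ with $V$.

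Let $p$ be a singular point, with Milnor fibre $M_p\subset X_t$, root lattice $R_p$ and Weyl group $W_p$. Stabilization does not change intersection numbers modulo 2 \cite[Vol.~II, Chapter 2]{AGV}. Hence $H_3(M_p)=R_p/2R_p$, as for a surface singularity, and the vanishing cycles are the images of the roots. Choose a base of each of these root systems, and let $D(X)$ be the collection of the images in $V$ of all the simple roots.

\begin{proposition}\label{functor}
Let $X$ have only simple singularities.
\begin{enumerate}
\item $D(X)$ is a Dynkin system whose graph is the combination of $X$. Its isomorphism class depends only on the family of $X$, and likewise in the marked case.
\item The systems of the cubics in any sufficiently small neighbourhood of $X$ are, up to isomorphism, exactly the subsets of $D(X)$.
\item The family of $X$ is smooth, and hence irreducible.
\end{enumerate}
\end{proposition}

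\begin{proof}
Two bases differ by an element of $W_p$. This is a product of reflections in vanishing cycles, so it is induced by an isometry of $V$ that fixes the cycles of the other singular points. Thus the choice of bases does not matter.

The total Tjurina number of $X$ is at most 12 by Theorem \ref{Vik}. When it is less than 16, the space of cubics induces a simultaneous versal deformation of the singularities \cite[Proposition 4.1]{DPW}. So a neighbourhood of $X$ maps submersively to the product of the miniversal bases $(R_p\otimes\bbC)/W_p$. The singularities over the image of $x\in R_p\otimes\bbC$, and their vanishing cycles, are given by the roots orthogonal to $x$ (see \cite[Chapter 8]{Slo} and \cite[Vol.~II, Chapter 3]{AGV}). Up to $W_p$, these root subsystems are exactly those generated by subsets of a base. This proves (2). The family of $X$ is locally the preimage of the origin, which gives (3) and the local constancy of $D(X)$.

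It remains to check that distinct vertices give distinct vectors. For adjacent vertices this is clear. Two non-adjacent vertices give, by (2), the vanishing cycles of a cubic with $2A_1$. Such cubics form a single family, since the cubics singular at two given points form a linear system. So the two vectors are either always equal or never equal. In an $A_4$ diagram the first and third vectors differ, because only the third pairs nontrivially with the fourth.
\end{proof}

\section{Singularities of corank at least 3}\label{S:cr3}

\begin{proposition}\label{cr3}
Each of the eight combinations with a point of corank at least 3 carries one family, and this family is irreducible.
\end{proposition}

\begin{proof}
In corank 4 the combination is $O_{16}$ and $X$ is a cone over a smooth cubic surface. These cones form an irreducible set.

In corank 3 we take $f_2=x_1^2$. By \cite[Section 2]{Vik}, the plane cubic $f_3(0,x_2,x_3,x_4)=0$ is reduced and $p$ is the only singular point of $X$. Its type is $P_8$, $T_{334}$, $Q_{10}$, $T_{344}$, $S_{11}$, $T_{444}$ or $U_{12}$ according as the plane cubic has singularities $\varnothing$, $A_1$, $A_2$, $2A_1$, $A_3$, $3A_1$ or $D_4$. Each of these seven sets of plane cubics is irreducible, and the other coefficients of $f_3$ are subject only to an open condition.
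\end{proof}

\section{Singularities of corank 2}\label{S:cr2}

If $p$ has corank 2, the equation of $X$ can be written as
\[
x_0x_1x_2+h(x_3,x_4)+x_1g_1(x_1,x_3,x_4)+x_2g_2(x_2,x_3,x_4)=0 .
\]
The quadric $Q$ is a pair of planes meeting in a line $L$, and $C$ is the union of the plane cubics $C_i=\{h+x_ig_i=0\}$. For fixed $h$, the quadratic forms $g_1$ and $g_2$ can be chosen independently, and a change of coordinates interchanges them.

\subsection{The case $h=0$}

\begin{proposition}\label{cr2zero}
Each of the ten combinations with $h=0$ carries one family, and this family is irreducible.
\end{proposition}

\begin{proof}
By \cite[Section 3.1]{Vik}, each conic $g_i=0$ is reduced and does not contain $L$. It is therefore of one of four kinds: smooth and transverse to $L$, smooth and tangent to $L$, a line pair with vertex on $L$, or a line pair with vertex off $L$. By the same reference, $p$ has type $T_{2kl}$, where the two conics contribute the indices $k$ and $l$. The four kinds contribute $4$, $5$, $6$ and $4$ respectively, and the last kind also contributes a node. So the ten unordered pairs of kinds give ten different combinations. The conics of each kind form an irreducible set.
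\end{proof}

\subsection{The case $h\neq0$}
We normalize $h$ and let $Z$ be its divisor on $L$. By Theorem \ref{Wall}, the curves $C_i$ are reduced, they are not both singular at a point of $L$, and their singularities off $L$ are those of $X\smallsetminus\{p\}$. They can be singular on $L$ only at a multiple point $z$ of $Z$, so we may assume that $C_2$ is smooth along $L$. By \cite[Section 3.2]{Vik}, the type of $p$ is determined by $Z$ and $(C_1,z)$, as in the first three columns of Table \ref{Ta:cr2}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|l|c|}\hline
$Z$&$(C_1,z)$&$p$&Singularities of $C_1$ off $L$&Bound\\\hline\hline
three points&--&$D_4$&$\varnothing$, $A_1$, $A_2$, $2A_1$, $A_3$, $3A_1$, $D_4$&31\\\hline
$2z+z'$&smooth&$D_5$&$\varnothing$, $A_1$, $A_2$, $2A_1$, $A_3$&15\\
&$A_1$&$D_6$&$\varnothing$, $A_1$, $2A_1$&15\\
&$A_2$&$D_7$&$\varnothing$&5\\
&$A_3$&$D_8$&$\varnothing$&5\\\hline
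$3z$&smooth&$E_6$&$\varnothing$, $A_1$, $A_2$&6\\
&$A_1$&$E_7$&$\varnothing$, $A_1$&6\\
&$A_2$&$E_8$&$\varnothing$&3\\
&$D_4$&$J_{10}$&$\varnothing$&3\\\hline
\end{tabular}
\medskip
\caption{Points of corank 2 with $h\neq 0$}\label{Ta:cr2}
\end{table}

The fourth column is obtained by going through the seven kinds of reduced plane cubics. The \emph{shape} of a reduced cubic that cuts out $Z$ on $L$ consists of its row in the table and its entry in the fourth column. If $Z$ is reduced and the curve is a conic and a line (the entries $2A_1$ and $A_3$), the shape also records which point of $Z$ lies on the line.

\begin{lemma}\label{shape}
For fixed $L$ and $Z$, the plane cubics of a given shape form an irreducible set.
\end{lemma}

\begin{proof}
The group $PGL_3$ acts transitively, with connected stabilizers, on lines with $k$ distinct labelled points, for $k\le3$. It is therefore enough to prove irreducibility when $L$ and the labelled points of $Z$ vary with the curve. The curve itself varies in an irreducible set, which is a single orbit if the curve is singular.

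Suppose that $Z$ is reduced. If the curve has a component that is not a line, the labelled line is determined by a general ordered pair of points on that component. If the curve consists of three lines, labelling $Z$ amounts to ordering these lines, and $L$ is general.

Suppose that $Z=2z+z'$. If the curve is smooth at $z$, then $z$ is a general point of the unique component that is not a line, and $L$ is the tangent there. Otherwise $L$ is a general line through the singular point $z$, and the automorphisms of the curve permute its singular points transitively.

Suppose that $Z=3z$. If $z$ is a smooth point, the triple is projectively equivalent to a Weierstrass cubic $y^2=x^3+ax+b$ with its flex and tangent at infinity. The smooth, nodal and cuspidal Weierstrass cubics each form an irreducible set. If $z$ is a node or a cusp, $L$ is tangent to a branch that is not a line, and each shape is a single orbit. If $z$ is a triple point, $L$ is a general line through it.

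In every case the parameter space is irreducible.
\end{proof}

\begin{proposition}\label{cr2}
The number of marked families of each type $D_n$ or $E_n$ is at most the bound in Table \ref{Ta:cr2}. Each of $J_{10}$, $J_{10}+A_1$ and $J_{10}+A_2$ carries one family, and this family is irreducible.
\end{proposition}

\begin{proof}
A pair of shapes determines the combination, and by Lemma \ref{shape} it defines an irreducible set of equations. For $D_4$ there are 28 unordered pairs of entries. Up to permutations of $Z$, the three pairs taken from $\{2A_1,A_3\}$ each split into two cases, according to whether the two lines pass through the same point of $Z$. This gives 31. For $D_5$ and $E_6$ we count unordered pairs from 5 and from 3 shapes. In the other rows we multiply the number of shapes of $C_1$ by that of $C_2$, which is 5 for $Z=2z+z'$ and 3 for $Z=3z$.
\end{proof}

Propositions \ref{cr3}, \ref{cr2zero} and \ref{cr2} account for all $8+10+3=21$ non-simple combinations.

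\section{Constellations of $A_n$ singularities}\label{S:an}

\subsection{Nodes}

\begin{proposition}\label{A1}
There are at most 20 marked families of type $A_1$, and at most one of them has nine nodes.
\end{proposition}

\begin{proof}
Here $C$ is a nodal curve of bidegree $(3,3)$ on $Q=\bbP^1\times\bbP^1$, and $X$ has one more node than $C$. Up to interchanging the rulings, the bidegrees of the components of $C$ and the possible numbers of nodes of $X$ are as follows.
\[
\begin{array}{l|l||l|l}
(3,3)&1,2,3,4,5&(0,1)+(1,1)+(2,1)&7\\
(0,1)+(3,2)&4,5,6&3(1,1)&7\\
(1,1)+(2,2)&5,6&2(0,1)+(1,0)+(2,1)&8\\
(1,2)+(2,1)&6&(0,1)+(1,0)+2(1,1)&8\\
(0,1)+(1,0)+(2,2)&6,7&2(0,1)+2(1,0)+(1,1)&9\\
2(0,1)+(3,1)&7&3(0,1)+3(1,0)&10
\end{array}
\]
At most one component has positive arithmetic genus, so each of these 20 cases fixes the genus of every component. The irreducible nodal curves of given class and genus on a Hirzebruch surface form an irreducible variety \cite{Tyo}. Each case is thus parametrized by an open subset of a product of irreducible varieties.
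\end{proof}

In the rest of this section $p$ has corank 1. We identify the cone $Q$ with $\bbP(1,1,2)$, with coordinates $s,t,y$ and vertex $v$. Then $f_3$ modulo $f_2$ is an arbitrary weighted sextic
\[
ey^3+a(s,t)y^2+b(s,t)y+c(s,t),
\]
where $a,b,c$ have degrees $2,4,6$. Blowing up an $A_n$ point leaves an $A_{n-2}$ point if $n\geq3$, and no singular point otherwise. So by Theorem \ref{Wall}, $p$ has type $A_2$ exactly when $v\notin C$, that is, when $e\neq0$.

\subsection{Points of type $A_2$}
We recall from \cite{Dyn} (see also \cite{OS}) the $W(E_8)$-orbits of root subsystems $\Psi\subset E_8$ whose components have type $A_1$ or $A_2$. We sort them by the torsion subgroup $G$ of $E_8/\bbZ\Psi$:
\begin{equation}\label{E8list}
\begin{array}{c|l}
G&\Psi\\\hline
0&kA_1\ (0\le k\le4),\quad A_2+kA_1\ (0\le k\le3),\quad 2A_2+kA_1\ (0\le k\le2)\\
\bbZ/2&4A_1,\quad 5A_1,\quad A_2+4A_1\\
(\bbZ/2)^2&6A_1\\
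\bbZ/3&3A_2,\quad 3A_2+A_1\\
(\bbZ/3)^2&4A_2
\end{array}
\end{equation}
Besides these 19 orbits there are only $7A_1$ and $8A_1$, with $G=(\bbZ/2)^3$ and $(\bbZ/2)^4$. The group $G$ is a doubly even binary code on the summands $A_1$, or a self-orthogonal ternary code on the summands $A_2$. Binary words of weight 4 and ternary words of weight 3 are represented by roots. Hence every nonzero element of $G$ is represented by a root, except for the word of weight 8 when $\Psi=8A_1$.

\begin{proposition}\label{A2}
There are at most 19 marked families of type $A_2$.
\end{proposition}

\begin{proof}
We may assume that $e=1$ and $a=0$. The surface $Y=\{w^2=y^3+by+c\}\subset\bbP(1,1,2,3)$ is a del Pezzo surface of degree 1 with the same singularities as $C$. It determines $(b,c)$ up to the action of the connected group $GL_2\times\bbC^*$. So it suffices to arrange these surfaces into 19 connected equisingular families.

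We use their standard description by periods (\cite{Mer}; see also \cite[Chapter 8]{Dol}). The minimal resolution of $Y$ is the blow-up of $\bbP^2$ at eight, possibly infinitely near, points of a smooth cubic $E$. Restriction of line bundles gives a homomorphism $\chi\colon E_8=K^\perp\to\Pic^0E$. Conversely, every pair $(E,\chi)$ defines a del Pezzo surface of degree 1. This surface varies algebraically with the pair, depends only on the $W(E_8)$-orbit of $\chi$, and has the singularities given by the root system $\Psi$ of $\ker\chi$.

Fix $\Psi$ in its orbit. No root outside $\Psi$ lies in $\ker\chi$, and the 2-torsion of $E$ has order 4. This rules out $7A_1$ and $8A_1$, and in the other cases it forces $\chi$ to be injective on $G$. The components of $\Hom(E_8/\bbZ\Psi,\Pic^0E)$ are indexed by $\Hom(G,\Pic^0E)$. Our homomorphisms form a dense open subset of the union of the components indexed by injections.

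As $E$ varies, the monodromy group $SL_2(\bbZ)$ permutes these injections transitively, unless $G=(\bbZ/3)^2$, when there are two orbits. In that case $G$ is the tetracode, whose automorphism group acts on it as $GL_2(\bbF_3)$. These automorphisms extend to elements of $O(E_8)=W(E_8)$ that preserve $\Psi$, so both orbits give the same surfaces. Thus each entry of \eqref{E8list} gives one connected family.
\end{proof}

\subsection{Points of type $A_n$ with $n\ge3$}
Now $e=0$, and $a\neq0$ by Theorem \ref{Wall}(3). Put $\Delta=b^2-4ac$. For general $X$ this is the branch form of the hyperelliptic curve of genus 3 considered in \cite[Section 3]{CML}. We have $\Delta\ne0$ because $C$ is reduced. For fixed $a$ we use $(b,\Delta)$ as parameters. The only constraint is
\begin{equation}\label{cong}
\Delta\equiv b^2\pmod a .
\end{equation}
Let $\lambda$ be the partition formed by the multiplicities of those zeros of $\Delta$ that are not zeros of $a$. Completing the square shows that a part $\lambda_j$ gives a point of type $A_{\lambda_j-1}$ on $C$.

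The curve $C$ has type $A_{n-2}$ at $v$. Its blow-up at $v$ has the equation
\begin{equation}\label{strict}
a+bu+cu^2=0,\qquad u=1/y,
\end{equation}
near the exceptional curve $u=0$. If $a$ has two distinct zeros, there are two points over $v$, so $n=3$. Otherwise there is one point over $v$, which is smooth if $n=4$ and has type $A_{n-4}$ if $n\ge5$.

\begin{proposition}\label{A3}
There are at most 43 marked families of type $A_3$.
\end{proposition}

\begin{proof}
Take $a=st$, and let $m_1,m_2$ be the orders of $\Delta$ at $s=0$ and $t=0$. If $m_1=0$, then $C\smallsetminus\{v\}$ is smooth over $s=0$. If $m_1>0$, then $s$ divides $b$, and completing the square gives the local equation $sy^2=s^{m_1-1}\cdot(\text{unit})$. This yields no singular point for $m_1=1$, the combination $2A_1$ for $m_1=2$, a point $A_3$ for $m_1=3$, and a point $D_{m_1}$ for $m_1\ge4$. The same holds for $m_2$. Since $A_3$ is the greatest type, $m_i\le3$ and $\lambda_j\le4$.

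If $m_i=1$, we can move this simple zero of $\Delta$ slightly and adjust $b$ to keep \eqref{cong}. The combination does not change. So every marked family has a member with $m_1\ge m_2$ in $\{0,2,3\}$.

Fix $m_1,m_2,\lambda$. Condition \eqref{cong} says that $b_0=b(0,1)$ and $b_\infty=b(1,0)$ are square roots of $\Delta(0,1)$ and $\Delta(1,0)$. The other coefficients of $b$ are free. If $m_2>0$, then $b_0=b_\infty=0$ and the parameter space is irreducible. If $m_2=0$, then
\[
\Delta=b_\infty^2\,s^{m_1}\prod_j(s-z_jt)^{\lambda_j}
\]
with $b_\infty\neq0$ and distinct $z_j\in\bbC^*$. For $m_1>0$ we have $b_0=0$, and the space is again irreducible. For $m_1=0$ there remains the equation $(b_0/b_\infty)^2=\prod z_j^{\lambda_j}$. It defines two components if all $\lambda_j$ are even, and one otherwise.

For $(m_1,m_2)=(0,0),(2,0),(3,0),(2,2),(3,2),(3,3)$, the number $8-m_1-m_2$ has respectively $15,9,6,5,3,2$ partitions with parts at most 4. Three of the first 15 have only even parts and count twice. The total is 43.
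\end{proof}

\begin{proposition}\label{A4}
For $n=4,5,\ldots,11$ there are respectively at most $18,22,7,12,3,2,1,1$ marked families of type $A_n$.
\end{proposition}

\begin{proof}
Take $a=s^2$, set $t=1$, and let $m$ be the order of $\Delta$ at $s=0$, so that $\lambda$ is a partition of $8-m$. Since $C$ is reduced, $s^2$ does not divide both $b$ and $c$. This leaves four cases.
\begin{enumerate}
\item[(i)] $b(0)\ne0$. Then $m=0$ and \eqref{strict} is smooth at the origin, so $n=4$.
\item[(ii)] $b(0)=0$ and $c(0)\ne0$. Then $2\le m\le8$. Completing the square in $u$ shows that \eqref{strict} has type $A_{m-1}$, so $n=m+3$.
\item[(iii)] $b(0)=c(0)=0$ and $b'(0)\neq0$. Then $m=2$ and \eqref{strict} has a node, so $n=5$. The line $s=0$ is a component of $C$ and meets the rest of $C$ transversally at one point other than $v$.
\item[(iv)] $b(0)=b'(0)=c(0)=0$ and $c'(0)\ne0$. Then $m=3$ and \eqref{strict} has principal part $s(s+c'(0)u^2)$, of type $A_3$, so $n=7$.
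\end{enumerate}
Apart from the node in (iii), $C\smallsetminus\{v\}$ has no singular point over $s=0$. Hence the case and $\lambda$ determine the combination.

Write $\Delta=\kappa s^m\prod(1-z_js)^{\lambda_j}$. In (i), condition \eqref{cong} gives $\kappa=b(0)^2$ and determines $b'(0)$. In (iii) we have $\kappa=b'(0)^2$. In (ii) and (iv), $b$ and $\Delta$ vary independently. In each case the remaining parameters range over an open subset of an affine space.

It remains to count partitions. Case (i) gives the 18 partitions of 8 with parts at most 5. Case (ii) gives $11,7,5,3,2,1,1$ partitions for $n=5,\ldots,11$. Cases (iii) and (iv) give 11 and 7.
\end{proof}

Altogether, the number of marked families of type $T$ is at most the number $N(T)$ in Table \ref{Ta:N}. These numbers add up to 234.

\begin{table}[htb]
\centering
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{|c||*{11}{c}|*{5}{c}|*{3}{c}|}\hline
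$T$&$A_1$&$A_2$&$A_3$&$A_4$&$A_5$&$A_6$&$A_7$&$A_8$&$A_9$&$A_{10}$&$A_{11}$&$D_4$&$D_5$&$D_6$&$D_7$&$D_8$&$E_6$&$E_7$&$E_8$\\\hline
$N(T)$&20&19&43&18&22&7&12&3&2&1&1&31&15&15&5&5&6&6&3\\\hline
\end{tabular}
\medskip
\caption{Upper bounds for the numbers of marked families}\label{Ta:N}
\end{table}

\section{Combinatorial description of the $ADE$ families}\label{S:comb}

\subsection{Orthogonal complements}
An $ADE$ diagram defines a quadratic form on the $\bbF_2$-space of subsets of its vertices. For a connected diagram, the radical of the associated bilinear form is as follows.
\begin{itemize}
\item For $A_{2k}$, $E_6$ and $E_8$ it is zero.
\item For $A_{2k-1}$ it is spanned by the set of $k$ alternate vertices.
\item For $E_7$ it is spanned by a set of three vertices, and for $D_{2k+1}$ by the set of the two short leaves.
\item For $D_{2k}$ its nonzero elements are the set of the two short leaves and two sets of $k$ vertices. A symmetry of the diagram interchanges the last two.
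\end{itemize}
None of these sets contains an edge, so the quadratic form gives the parity of their size. A nonempty relation of a Dynkin system lies in the radical and has $q=0$. Its size is therefore even, and it is at least 4 because the roots are distinct.

Let $B$ be a connected Dynkin system with at least two elements. Let $U$ be its span, and put $\rho=U\cap U^\perp$. The orthogonal complement of an edge of $B$ has dimension 8 and Arf invariant 0. We identify it with $E_8/2E_8$, whose 120 roots correspond to the pairs of opposite roots of $E_8$. The roots of $U^\perp$ then come from a root subsystem $\Phi\subset E_8$.

\begin{lemma}\label{perp}
The system $B$ is isomorphic to one of those in Table \ref{Ta:perp}, and $\Phi$ has the type shown there. The Dynkin systems having $B$ as a component are obtained by adding to $B$ a base of a root subsystem $\Psi\subset\Phi$. The result, denoted $(B,\Psi)$, depends up to isomorphism only on the $W(\Phi)$-orbit of $\Psi$.
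\end{lemma}

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}\hline
$B$&$\dim U^\perp$&$\dim\rho$&Arf&$\Phi$&$B$&$\dim U^\perp$&$\dim\rho$&Arf&$\Phi$\\\hline\hline
$A_2$&8&0&0&$E_8$&$A_{10}$, $A_{11}^*$&0&0&0&$\varnothing$\\
$A_3$&7&1&0&$D_8$&$D_4$&6&2&0&$2D_4$\\
$A_4$&6&0&0&$A_7$&$D_5$&5&1&0&$2A_3$\\
$A_5$&5&1&--&$A_5+A_1$&$D_6$&4&2&--&$A_3+2A_1$\\
$A_6$&4&0&1&$A_4$&$D_7$&3&1&1&$A_3$\\
$A_7$&3&1&1&$A_3$&$D_8^*$&3&1&1&$A_3$\\
$A_7^*$&4&0&1&$A_4$&$E_6$&4&0&0&$2A_2$\\
$A_8$&2&0&1&$A_2$&$E_7$&3&1&--&$A_2+A_1$\\
$A_9$&1&1&--&$A_1$&$E_8$&2&0&1&$A_2$\\\hline
\end{tabular}
\medskip
\caption{Connected systems. A starred system has one nonempty relation, and the others have none. The Arf invariant is that of $U^\perp/\rho$; a dash means that $q|_\rho\ne0$.}\label{Ta:perp}
\end{table}

\begin{proof}
The forms of $A_2,A_4,A_6,A_8,A_{10},E_6,E_8$ are nonsingular, with Arf invariants $1,1,0,0,1,1,0$. If $q|_\rho=0$, then $U/\rho$ is one of these spaces, and the Arf invariants of $U/\rho$ and $U^\perp/\rho$ add up to 1.

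By dimension, $A_{12}$ is impossible and $A_{11}$ has a relation. A system $D_8$ without a relation would have $U^\perp=\rho$ and $U/\rho\cong A_6$, contradicting the Arf invariants. So exactly one of its two radical sets of size 4 is a relation. Since the radical of $D_9$ has no element of size 4, no $D_n$ with $n\geq 9$ occurs. Among the remaining diagrams only $A_7$ has a radical set of even size at least 4. This gives all columns but the last.

The nonsingular spaces with (dimension, Arf invariant) equal to $(2,1)$, $(4,1)$, $(6,0)$, $(8,0)$ have $3,10,28,120$ roots, which form connected graphs. The six roots of the space $(4,0)$ form two triangles. If $q|_\rho=0$, there are $|\rho|$ roots above each root of $U^\perp/\rho$. If $q|_\rho\neq0$, there are $|\rho|/2$ roots above every vector of $U^\perp/\rho$; those above zero are isolated, and the others form a connected graph. This gives the number of positive roots in each component of $\Phi$. Each of the numbers $1,3,6,10,12,15,28,56,120$ that arise belongs to just one irreducible $ADE$ root system of rank at most 8.

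Finally, a Dynkin system in $U^\perp$ lifts to roots of $\Phi$ with mutual products $0$ or $\pm1$. Its graph is a forest, so the signs can be chosen to give a Cartan matrix, and the lift is then a base of a subsystem. The converse is clear. The group $W(\Phi)$ acts on $V$ by products of reflections that fix $B$.
\end{proof}

In particular, for each $B$ the system $(B,\Phi)$ is the only one with component $B$ and diagram $B+\Phi$.

When $B=A_3$ we have $\rho=\{0,r\}$, where $r$ is the sum of the two ends of $B$. Write $\Phi=D_8=\{\pm\eps_i\pm\eps_j\}$. Then $U^\perp/\rho$ is the space of even subsets of $\{1,\ldots,8\}$ modulo complementation. The two roots above $\{i,j\}$ are $\eps_i\pm\eps_j$, and their sum in $V$ is $r$. A subsystem of $D_8$ divides the eight indices into blocks. A block of size $m$ carries either $A_{m-1}$ or, if $m\geq2$, possibly $D_m$, where $D_2=2A_1$ and $D_3=A_3$. Every base contains a pair of roots with sum $r$ in each $D$-block, and no other such pairs.

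\subsection{The graph $\Gh$}
Write $V$ as the orthogonal sum of five anisotropic planes with bases $\alpha_i,\beta_i$, $0\le i\le4$. Put
\[
\gamma_i=\alpha_0+\alpha_i+\alpha_{i+1}\quad(1\le i\le4),\qquad
\omega=\alpha_0+\cdots+\alpha_4,\qquad
\eta=\alpha_0+\beta_0+\beta_1+\beta_3,
\]
again reading the index 5 as 1. These 16 vectors are roots, and their graph is $\Gh$. Since they span $V$, the relations among them are exactly the even subsets. Table \ref{Ta:max} exhibits the twelve maximal diagrams of Theorem \ref{Vik} as induced subgraphs. We call these twelve subsets the \emph{maximal systems}. The first ten are those of \cite[Section 5]{Vik}. The last is
\[
\Sigma=\{\alpha_0,\ldots,\alpha_4,\gamma_1,\ldots,\gamma_4,\omega\}.
\]
It represents the matroid $R_{10}$, whose connection with the Segre cubic was found by Gwena \cite{Gwe}.

\begin{table}[htb]
\centering
\begin{tabular}{|c|l|}\hline
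Diagram&Components\\\hline\hline
$E_8+A_2$&$\alpha_0\,\beta_1\,\alpha_1\,\eta\,\alpha_3\,\beta_3\,\gamma_2\,\beta_2\mid\alpha_4\,\beta_4$\\
$E_7+A_2+A_1$&$\alpha_0\,\beta_1\,\alpha_1\,\eta\,\alpha_3\,\beta_3\,\gamma_2\mid\alpha_4\,\beta_4\mid\alpha_2$\\
$E_6+2A_2$&$\alpha_0\,\beta_1\,\alpha_1\,\eta\,\alpha_3\,\beta_3\mid\alpha_2\,\beta_2\mid\alpha_4\,\beta_4$\\
$D_8+A_3$&$\alpha_0\,\alpha_1\,\eta\,\alpha_3\,\beta_3\,\gamma_2\,\beta_2\,\gamma_1\mid\alpha_4\,\beta_4\,\gamma_4$\\
$D_6+A_3+2A_1$&$\alpha_0\,\alpha_1\,\eta\,\alpha_3\,\beta_3\,\gamma_2\mid\alpha_4\,\beta_4\,\gamma_4\mid\alpha_2\mid\gamma_1$\\
$D_5+2A_3$&$\alpha_0\,\alpha_1\,\eta\,\alpha_3\,\beta_3\mid\alpha_2\,\beta_2\,\gamma_1\mid\alpha_4\,\beta_4\,\gamma_4$\\
$3D_4$&$\eta\,\alpha_0\,\alpha_1\,\alpha_3\mid\beta_2\,\alpha_2\,\gamma_1\,\gamma_2\mid\beta_4\,\alpha_4\,\gamma_3\,\gamma_4$\\
$A_{11}$&$\alpha_0\,\eta\,\alpha_1\,\beta_1\,\gamma_4\,\beta_4\,\gamma_3\,\beta_3\,\gamma_2\,\beta_2\,\alpha_2$\\
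$A_7+A_4$&$\alpha_0\,\eta\,\alpha_1\,\beta_1\,\gamma_1\,\beta_2\,\alpha_2\mid\beta_3\,\gamma_3\,\beta_4\,\alpha_4$\\
$2A_5+A_1$&$\alpha_1\,\beta_1\,\gamma_1\,\beta_2\,\alpha_2\mid\alpha_3\,\beta_3\,\gamma_3\,\beta_4\,\alpha_4\mid\alpha_0$\\
$5A_2$&the five pairs $\alpha_i\,\beta_i$\\
$10A_1$&the elements of $\Sigma$\\\hline
\end{tabular}
\medskip
\caption{The maximal systems}\label{Ta:max}
\end{table}

Note that every element of a forbidden set belongs to a relation inside that set.

\begin{lemma}\label{adm}
Every Dynkin system contained in $\Gh$ is admissible.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the span of the $\alpha_i$. Modulo $\Lambda$, the only relation among the six vertices outside $\Sigma$ is $\{\eta,\beta_0,\beta_1,\beta_3\}$, and $\eta$ is adjacent to $\beta_0$. So a relation among pairwise orthogonal vertices lies in $\Sigma$, and it suffices to show that $\Sigma$ is admissible.

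The space $\Lambda$ has 16 roots. The six outside $\Sigma$ are $\alpha_0+\alpha_1+\alpha_3$, $\alpha_0+\alpha_2+\alpha_4$ and the sums of three of $\alpha_1,\ldots,\alpha_4$. They span $\Lambda$, and their only nonempty relation involves all six. Hence a hyperplane of $\Lambda$ other than $\{q=0\}$ contains two or four of them, so at most six of its eight roots lie in $\Sigma$. Next, split the 16 roots into eight pairs with a common sum. At most one pair lies outside $\Sigma$ entirely, so the six roots meet at least five pairs. Thus $\Sigma$ contains at most three of the pairs.
\end{proof}

\begin{lemma}\label{nodal}
Every nonempty admissible set $I$ of pairwise orthogonal roots is isomorphic to a subset of $\Sigma$.
\end{lemma}

\begin{proof}
Choose in $I$ a basis of its span. If $I$ has a relation of size 6, any five of its elements are independent, and we use five of them. Extend the basis to independent, pairwise orthogonal roots $e_0,\ldots,e_4$, and add the new roots to $I$. This creates no relations, so $I$ stays admissible.

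Put $e=e_0+\cdots+e_4$. The other elements of $I$ are among $e$ and the roots $e_{ij}=e+e_i+e_j$. Let $H$ be the graph on $\{0,\ldots,4\}$ with an edge $ij$ whenever $e_{ij}\in I$. Below, $i,j,k,l,m$ are the five indices in some order.
\begin{itemize}
\item $H$ has no vertex of degree at least 3. Otherwise $e_{ij},e_{ik},e_{il},e_j,e_k,e_l,e_m$ would be seven elements of $I$ in a four-dimensional space.
\item $H$ has no triangle. Otherwise $e_{ij}+e_k=e_{ik}+e_j=e_{jk}+e_i=e_l+e_m$ would give a forbidden set.
\item $H$ does not contain three edges $ij,kl,lm$. Otherwise $\{e_{ij},e_{kl},e_i,e_j,e_k,e_l\}$ would be a relation of size 6, so $e\in I$ by the choice of basis. Then $e_{ij},e_{kl},e_{lm},e_k,e_l,e_m,e$ would all lie in the span of the last four.
\end{itemize}
It follows that $H$ has an isolated vertex, say $0$, and is contained in a cycle on the other four, say $1234$. The map $e_i\mapsto\alpha_i$ then takes $I$ into $\Sigma$.
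\end{proof}

\begin{proposition}\label{standard}
A Dynkin system is admissible if and only if it is isomorphic to a subset of a maximal system. A marked system $(B,\Psi)$ with $B\ne A_1$ is admissible except in the following cases:
\begin{enumerate}
\item[(a)] $B=A_2$ and $\Psi$ is $7A_1$ or $8A_1$;
\item[(b)] $B=A_3$ and $\Psi$ has at least three $D$-blocks;
\item[(c)] $B=D_4$ and $\Psi$ meets a factor of $\Phi=2D_4$ in $4A_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Each of the three cases contains a forbidden set. In (a), seven orthogonal roots in a nonsingular space of dimension 8 span at most four dimensions. In (b), the ends of $B$ and three $D$-blocks give four pairs with sum $r$. In (c), the four roots form a coset of $\rho$ and the three leaves of $B$ lie in another coset, so these seven roots span at most four dimensions.

By Lemmas \ref{adm} and \ref{nodal}, it remains to embed every other marked system $(B,\Psi)$ in a maximal system. Recall that a subsystem is \emph{parabolic} if it is generated by a subset of a base.

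Suppose that $B\ne A_2,A_3$. All subsystems of $A_n$ are parabolic, and so are all subsystems of $D_4$ except $4A_1$. Thus $(B,\Psi)$ embeds in $(B,\Phi)$. By the uniqueness of $(B,\Phi)$, we only need to find the diagram $B+\Phi$, with the correct $B$, in a maximal system. For $B=A_6,A_7,A_8,A_9,A_{10}$ it lies in $A_{11}$; this copy of $A_7$ is unstarred because the relation of $A_{11}$ has size 6. For $B=D_7$ it lies in $D_8+A_3$. In all other cases $B+\Phi$ is itself in Table \ref{Ta:max}; the $A_7$ in $A_7+A_4$ is starred by Table \ref{Ta:perp}.

Suppose that $B=A_3$. There are at most two $D$-blocks, each of size 2 or 3, so $\Psi$ is parabolic in $D_8$, $D_6+D_2$ or $D_5+D_3$. Hence $(B,\Psi)$ embeds in a system with diagram $D_8+A_3$, $D_6+A_3+2A_1$ or $D_5+2A_3$. These systems are maximal by the previous paragraph.

Suppose that $B=A_2$. Each entry of \eqref{E8list} is parabolic in $6A_1$, $A_2+4A_1$, $2A_2+2A_1$ or $4A_2$; both classes of $4A_1$ occur in $6A_1$. Each of these four subsystems is unique up to conjugacy. So the systems with diagrams $A_2+6A_1$, $2A_2+4A_1$, $3A_2+2A_1$ and $5A_2$ are unique. They lie in $3D_4$, $D_6+A_3+2A_1$, $2A_5+A_1$ and $5A_2$ respectively.
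\end{proof}

\begin{proposition}\label{realize}
Every admissible Dynkin system is isomorphic to $D(X)$ for some cubic threefold $X$.
\end{proposition}

\begin{proof}
By Propositions \ref{functor}(2) and \ref{standard}, it suffices to realize the maximal systems. Their diagrams occur by Theorem \ref{Vik}. By Lemma \ref{perp}, each of the first ten diagrams determines its system. So does $5A_2$, which has no relations.

Let $X$ have ten nodes. A cubic with $3D_4$ deforms to one with $9A_1$, whose system is therefore admissible. By Proposition \ref{A1}, all cubics with $9A_1$ have this same system. So any nine elements of $D(X)$ form an admissible set. Forbidden sets have at most eight elements, hence $D(X)$ is admissible, and $D(X)\cong\Sigma$ by Lemma \ref{nodal}.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}\label{lower}
For each $T$ in Table \ref{Ta:N} there are $N(T)$ pairwise non-isomorphic admissible marked systems of type $T$.
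\end{proposition}

\begin{proof}
All the systems below are admissible by Proposition \ref{standard}. An isomorphism of marked systems preserves $\rho$ and all linear relations, and we use this to tell them apart.

\smallskip
\emph{$\Phi$ is empty or of type $A_k$.} Subsystems of $A_k$ correspond to partitions of $k+1$ and are distinguished by their diagrams. For $T=A_4$ the parts must be at most 5, which gives 18 systems. For $T=A_7$ we get 5 systems from $B=A_7$ and 7 from $B=A_7^*$. For $T=A_6,A_8,A_9,A_{10},A_{11},D_7,D_8,E_8$ we get $7,3,2,1,1,5,5,3$.

\smallskip
\emph{$T=A_5,D_6,E_7$.} The factors $A_1$ of $\Phi$ are the roots in $\rho$. The number of these that belong to the system is an invariant. Once it is fixed, the diagram distinguishes the partitions coming from the remaining factor. We get $2\cdot11$, $3\cdot5$ and $2\cdot3$ systems.

\smallskip
\emph{$T=E_6,D_5,D_4$.} Here $\Phi$ has two factors, with respectively 3, 5 and 7 diagrams of parabolic subsystems in each. This gives 6, 15 and 28 unordered pairs. Two pairs have the same total diagram only when they distribute some $kA_1$ differently. These are distinguished because two orthogonal roots lie in the same factor exactly when their sum is in $\rho$. For $T=D_4$, a subsystem $2A_1$ or $A_3$ of a factor determines a nonzero element of $\rho$, namely the sum of its two orthogonal simple roots, and all three elements occur. The elements given by the two factors may be equal or different. So three of the 28 pairs split into two, and we get 31.

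\smallskip
\emph{$T=A_3$.} Label $\Psi$ by $(m_1,m_2;\lambda)$, where $m_1\ge m_2$ in $\{0,2,3\}$ are the sizes of the $D$-blocks, and $\lambda$ lists the sizes of the other blocks, which are at most 4. Pairs with sum $r$ identify the $D$-blocks, so the label is an invariant. Suppose that $m_1=m_2=0$ and all $\lambda_j$ are even. The alternate simple roots of the blocks then have a sum in $\rho$, and changing the sign of one $\eps_i$ adds $r$ to this sum. This gives two systems, which we denote by $(0,0;\lambda)_0$ and $(0,0;\lambda)_r$ according to the sum. The count is the same as in Proposition \ref{A3}, namely 43.

\smallskip
\emph{$T=A_2$.} The entries of \eqref{E8list} have distinct diagrams, except for the two copies of $4A_1$. Exactly one of these has a nonempty relation.

\smallskip
\emph{$T=A_1$.} Arrange $\Sigma\smallsetminus\{\omega\}$ as
\[
\begin{matrix}\alpha_0&\alpha_2&\alpha_4\\ \alpha_1&\gamma_1&\gamma_4\\ \alpha_3&\gamma_2&\gamma_3\end{matrix}
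\]
and view the entries as the edges of $K_{3,3}$. The relations form its cycle space. Take the following sets of edges:
\begin{itemize}
\item forests with $1,\ldots,5$ edges, a square, a hexagon, $K_{2,3}$ and $K_{3,3}$;
\item a square with one or with two pendant edges, $K_{2,3}$ with a pendant edge, $K_{3,3}$ minus two disjoint edges, and $K_{3,3}$ minus one edge.
\end{itemize}
Together with $\Sigma$ these are 15 systems, distinguished by their size and their number of relations of size 4. In each of the five systems of the second group, the number of squares through an edge takes two values. So we obtain 20 marked systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $T$, and consider the map from marked families of type $T$ to isomorphism classes of marked systems. Its source has at most $N(T)$ elements. By Propositions \ref{realize} and \ref{lower}, its image contains $N(T)$ admissible classes. So the map is injective, and its image consists of exactly these classes. In particular $D(X)$ is always admissible.

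If $D(X)\cong D(X')$, mark $X$ at a point of greatest type and mark $X'$ at the corresponding point. The two marked cubics lie in one marked family, so $X$ and $X'$ lie in one family. Together with Proposition \ref{realize}, this proves the bijection. The statement about closures now follows from Proposition \ref{functor}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}, except for part (2)]
The 21 non-simple combinations were treated in Sections \ref{S:cr3} and \ref{S:cr2}. The $ADE$ families are irreducible by Proposition \ref{functor}(3). To count them, we forget the marks on the 234 systems of Proposition \ref{lower}.

Two marked systems can become isomorphic only if they have the same diagram and the greatest type occurs in it more than once. In the lists above this happens only for $T=A_1$ and $T=A_3$. For $T=A_1$ the 20 marked systems come from 15 systems. For $T=A_3$ the diagrams in question and their labels are
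\[
\begin{array}{l|l}
2A_3&(0,0;4,1^4),\ (3,0;1^5)\\
2A_3+A_1&(0,0;4,2,1^2),\ (3,0;2,1^3)\\
2A_3+A_2&(0,0;4,3,1),\ (3,0;3,1^2)\\
2A_3+2A_1&(3,0;2^2,1),\ (2,0;4,1^2)\cong(0,0;4,2^2)_0,\ (0,0;4,2^2)_r,\ (3,2;1^3)\\
2A_3+3A_1&(3,2;2,1),\ (2,0;4,2)\\
3A_3&(3,0;4,1)\cong(0,0;4^2)_0,\ (0,0;4^2)_r,\ (3,3;1^2).
\end{array}
\]
Their relations are read off from the description of $U^\perp/\rho$ by even subsets, and are listed in the same order in Table \ref{Ta:list}. In the first pair joined by $\cong$, the only relation consists of the ends of one $A_3$ and the two nodes. In the second, it consists of the ends of two copies of $A_3$. So these pairs are isomorphic as unmarked systems, and the table shows that no other pair is.

Hence there are $234-5-2=227$ families with simple singularities, and 248 in all. Sorting the systems of Proposition \ref{lower} by diagram gives Table \ref{Ta:list} and part (1).
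\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{adm} and Proposition \ref{standard}, the admissible systems are, up to isomorphism, the induced $ADE$ subgraphs of $\Gh$. Their relations are their even subsets. So everything except minimality follows from Theorem \ref{T2}.

Suppose that a graph with at most 15 vertices has the property in (1). It has induced subgraphs $I\cong10A_1$ and $M\cong5A_2$. The set $I$ contains at most one end of each edge of $M$. So there are exactly 15 vertices, and the graph is bipartite with parts $I$ and $J=M\smallsetminus I$, where $|J|=5$. Moreover, each $x\in J$ has a partner $x'\in I\cap M$ whose only neighbour is $x$.

Now consider an induced $3D_4$. If its three centres lie in $J$, then $I$ contains its nine leaves as well as the partners of the other two vertices of $J$. This is impossible since $|I|=10$. So some $D_4$ has its centre in $I$ and a leaf $x\in J$. The partner $x'$ does not belong to the $3D_4$, and adding it gives an induced $D_5+2D_4$. This combination does not occur, by Theorem \ref{Vik}.
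\end{proof}

\section{Topological classification}\label{S:top}

\begin{proof}[Proof of Theorem \ref{T1}(2)]
We first check that Teissier's sequence $\mu^*$ is constant along a family. By the normal forms above, the general linear sections of dimensions $3,2,1$ through a singular point have the following Milnor numbers:
\[
\begin{array}{c|c|c|c|c}
\text{corank}\le1&\text{corank }2,\ h\ne0&\text{corank }2,\ h=0&\text{corank }3&\text{corank }4\\\hline
1,1,1&2,1,1&3,1,1&4,2,1&8,4,2
\end{array}
\]
So $\mu^*$ depends only on the singularity type. A $\mu^*$-constant family satisfies the Whitney conditions \cite{Tei}. By Thom's isotopy lemma, the topological type of $(\bbP^4,X)$ is therefore constant on each family (see \cite[Chapter 1]{Dim}).

Conversely, suppose that $(\bbP^4,X)$ and $(\bbP^4,X')$ are homeomorphic. The characteristic polynomial of the local monodromy is an invariant of the embedded topological type \cite{Le}, and it distinguishes all the types that occur. Indeed, only $O_{16}$ has Milnor number 16. After stabilization to an odd number of variables, the polynomials of the other types are:
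\begin{itemize}
\item the Coxeter polynomials, for the $ADE$ types;
\item $(t^k-1)(t^l-1)(t^m-1)/(t-1)$ for $T_{klm}$, including $P_8=T_{333}$, $X_9=T_{244}$ and $J_{10}=T_{236}$;
\item $\phi_3\phi_{24}$, $\phi_2\phi_4\phi_{16}$ and $\phi_2^2\phi_4^2\phi_6\phi_{12}$ for $Q_{10}$, $S_{11}$ and $U_{12}$, where $\phi_n$ is the cyclotomic polynomial.
\end{itemize}
These are pairwise distinct. So the homeomorphism gives a bijection of singular points that preserves types. If the combination is not simple, it carries only one family and we are done.

Assume that the singularities are simple. The space $X$ is obtained from $X_t$ by collapsing each $M_p$ to a point. By the exact sequence of the pair $(X_t,\bigsqcup M_p)$, the space of relations of $D(X)$ is the image of the composite
\[
H_4(X)\longrightarrow\bigoplus_pH_4(X,X\smallsetminus\{p\})=\bigoplus_pH_3(\partial M_p)\longrightarrow\bigoplus_pH_3(M_p).
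\]
Since $H_4(M_p,\partial M_p)=H^2(M_p)=0$, the group $H_3(\partial M_p)$ maps isomorphically onto the radical of $H_3(M_p)$. Thus the homeomorphism induces isomorphisms between the radicals at corresponding points, and these carry relations to relations.

If there is no point of type $D_6$ or $D_8$, each of these isomorphisms is induced by an isomorphism of diagrams. This is trivial for radicals of dimension at most 1, and the symmetries of $D_4$ induce all of $GL_2(\bbF_2)$. Then $D(X)\cong D(X')$, and Theorem \ref{T2} applies.

A combination containing $D_8$ carries only one family. For a combination containing $D_6$, the proof of Proposition \ref{lower} shows that the family is determined by the number of nodes whose vanishing cycle lies in $\rho$. These are the nodes that form a relation with the $D_6$ point alone, so their number is the same for $X$ and $X'$.
\end{proof}

\appendix
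\section{The combinations with more than one family}

For each of the 80 families concerned, Table \ref{Ta:list} gives a basis of the space of relations, enclosed in braces. The digits $1,2,\ldots$ stand for the vanishing cycles of the nodes. The letters $r,r',r''$ stand for the nonzero radical elements of the points $A_3$, and $s$ for that of a point $A_5$, $A_7$, $D_5$ or $E_7$. The nonzero radical elements of $D_4$ and $D_6$ are $s_0,s_1,s_2$, where $s_0$ is the pair of short leaves. A string stands for the sum of its symbols.

\begin{table}[htb]
\centering
\small
\begin{tabular}{|l|l|}\hline
Combination&Families\\\hline\hline
$E_7+A_1$&$\varnothing$;\quad$\{s\,1\}$\\\hline
$D_6+A_1$&$\varnothing$;\quad$\{s_1\,1\}$\\
$D_6+2A_1$&$\{s_0\,12\}$;\quad$\{s_1\,1\}$;\quad$\{s_1\,1,\ s_2\,2\}$\\
$D_6+3A_1$&$\{s_1\,1,\ s_0\,23\}$;\quad$\{s_1\,1,\ s_2\,2\}$\\\hline
$D_5+2A_1$&$\varnothing$;\quad$\{s\,12\}$\\\hline
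$D_4+2A_1$&$\varnothing$;\quad$\{s_0\,12\}$\\
$D_4+3A_1$&$\{s_0\,12\}$;\quad$\{s_0\,12,\ s_1\,13\}$\\
$D_4+4A_1$&$\{s_0\,12,\ s_0\,34\}$;\quad$\{s_0\,12,\ s_1\,34\}$;\quad$\{s_0\,12,\ s_1\,13\}$\\
$D_4+A_3+2A_1$&$\{s_0\,r,\ s_0\,12\}$;\quad$\{s_0\,r,\ s_1\,12\}$\\
$D_4+2A_3$&$\{s_0\,r,\ s_0\,r'\}$;\quad$\{s_0\,r,\ s_1\,r'\}$\\\hline
$A_7$,\ \ $A_7+A_1$,\ \ $A_7+A_2$&$\varnothing$;\quad$\{s\}$\\
$A_7+2A_1$&$\{s\,12\}$;\quad$\{s\}$\\
$A_7+A_3$&$\{s\,r\}$;\quad$\{s\}$\\\hline
$A_5+A_1$,\ \ $A_5+2A_1$,\ \ $A_5+A_2+A_1$&$\varnothing$;\quad$\{s\,1\}$\\
$A_5+3A_1$&$\{s\,123\}$;\quad$\{s\,1\}$\\
$A_5+A_3+A_1$&$\{s\,r\,1\}$;\quad$\{s\,1\}$\\\hline
$3A_3$&$\{rr'\}$;\quad$\{rr'r''\}$;\quad$\{rr',\ rr''\}$\\
$2A_3$,\ \ $2A_3+A_1$,\ \ $2A_3+A_2$&$\varnothing$;\quad$\{rr'\}$\\
$2A_3+2A_1$&$\{rr'\}$;\quad$\{r\,12\}$;\quad$\{rr'\,12\}$;\quad$\{rr',\ r\,12\}$\\
$2A_3+3A_1$&$\{rr',\ r\,12\}$;\quad$\{r\,12,\ r'\,13\}$\\
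$A_3+2A_1$,\ \ $A_3+3A_1$,\ \ $A_3+A_2+2A_1$&$\varnothing$;\quad$\{r\,12\}$\\
$A_3+4A_1$&$\{r\,12\}$;\quad$\{1234\}$;\quad$\{r\,1234\}$;\quad$\{r\,12,\ r\,34\}$\\
$A_3+5A_1$&$\{r\,12,\ r\,34\}$;\quad$\{r\,12,\ 1345\}$\\\hline
$A_2+4A_1$,\ \ $4A_1$,\ \ $5A_1$&$\varnothing$;\quad$\{1234\}$\\
$6A_1$&$\{1234\}$;\quad$\{123456\}$;\quad$\{1234,\ 1256\}$\\
$7A_1$&$\{1234,\ 1256\}$;\quad$\{1234,\ 1567\}$\\\hline
\end{tabular}
\medskip
\caption{The 36 combinations that carry more than one family}\label{Ta:list}
\end{table}

\clearpage

\end{document}
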